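\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{theoremO}{Theorem}
\renewcommand{\thetheoremO}{\Alph{theoremO}}
\newcommand{\D}{{\mathbb D}} \newcommand{\T}{{\mathbb T}}
\newcommand{\ve}{\varepsilon} \newcommand{\de}{\delta} \newcommand{\ze}{\zeta}
\newcommand{\te}{\theta} \newcommand{\vp}{\varphi} \newcommand{\la}{\lambda}
\newcommand{\re}{\operatorname{Re}} \newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\hu}{\widehat u}

\begin{document}

\title[Length, area and coefficients]{On the length, the area and the coefficients of close-to-convex functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Close-to-convex, starlike, spirallike, length, area, coefficients, Herglotz measure}

\begin{abstract}
Let $L(r)$ and $A(r)$ be the perimeter and the area of the image of the disk $|z|<r$ under a univalent function. Thomas asked whether the estimates $L(r)\leq C\sqrt{A(r)}\log\frac1{1-r}$ and $n|a_n|\leq C\sqrt{A(1-1/n)}$, known for starlike functions, extend to close-to-convex functions. We show that both fail, even for functions of finite area, and we determine the true growth: over the close-to-convex class, the suprema of $L(r)/\sqrt{A(r)}$ and of $n|a_n|/\sqrt{A(1-1/n)}$ are asymptotic to $2\sqrt3\,\pi^{-3/2}(\log\frac1{1-r})^{3/2}$ and to $3\pi^{-3/2}\sqrt{\log n}$.

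For a fixed associated convex function, we prove that the two estimates persist if and only if its range is a half-plane or is bounded by a Weil--Petersson curve. We also show that the optimal leading coefficient in the length--area inequality for $\la$-spirallike functions is $4\cos\la/\sqrt\pi$, which solves a problem of Alsharari and Sugawa.
\end{abstract}

\maketitle

\section{Introduction}

We write $S$ for the family of functions
$$
f(z)=z+\sum_{n=2}^\infty a_nz^n
$$
that are holomorphic and injective in the unit disk $\D$, and we set
$$
L(r,f)=\int_{|z|=r}|f'(z)|\,|dz|,\qquad A(r,f)=\iint_{|z|<r}|f'|^2,\qquad M(r,f)=\max_{|z|=r}|f(z)|.
$$
The area of $f(\D)$ is $A(f)=A(1,f)$. We abbreviate $\ell(r)=\log\frac1{1-r}$.

For starlike functions, the area controls both the length and the coefficients. The first inequality below is due to Thomas \cite{Th68}. The second goes back to Clunie and Keogh \cite{CK60} and Pommerenke \cite{Po62}.

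\begin{theoremO}\label{thm-starlike}
If $f\in S$ is starlike then, with an absolute constant $C$,
$$
L(r,f)\leq 2\sqrt{\pi A(r,f)}\Big(1+\log\frac{1+r}{1-r}\Big),\qquad n|a_n|\leq C\sqrt{A(1-\tfrac1n,f)}\quad(n\geq2).
$$
\end{theoremO}

Given a convex function $\psi\in S$, let $K_\psi$ consist of those $f\in S$ for which $\re(e^{-i\alpha}f'/\psi')>0$ in $\D$ for some real $\alpha$. The union of the classes $K_\psi$ is the class $K$ of \emph{close-to-convex} functions. The estimates for starlike functions in terms of the maximum modulus carry over to $K$. Indeed, Thomas \cite{Th67} and Clunie and Pommerenke \cite{CP66} proved that
$$
L(r,f)=O\big(M(r,f)\,\ell(r)\big)\qquad\text{and}\qquad n|a_n|=O\big(M(1-\tfrac1n,f)\big)
$$
for $f\in K$. Thomas asked whether the estimates in terms of the area carry over as well, that is, whether
\begin{equation}\label{Thomas}
L(r,f)=O\big(\sqrt{A(r,f)}\,\ell(r)\big)\qquad\text{and}\qquad n|a_n|=O\Big(\sqrt{A(1-\tfrac1n,f)}\Big)
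\end{equation}
for $f\in K$; see \cite{Th85}. Related results can be found in \cite{Nu69,NST19} and in the book \cite{TTV18}. To our knowledge both questions have remained open. Pommerenke's inequality \cite{Po65}
$$
M(r,f)\leq4\Big(\frac{A(r,f)}{\pi}\log\frac3{1-r}\Big)^{1/2}
$$
gives \eqref{Thomas} with an additional factor $\sqrt{\ell(r)}$, respectively $\sqrt{\log n}$. We prove that these factors are necessary and find the exact constants that go with them.

\vskip.2cm
\noindent\textbf{Close-to-convex functions, length and coefficients.} Our main results are the following two theorems.

\begin{theorem}\label{thm-length}
As $r\to1$,
$$
\sup_{f\in K}\frac{L(r,f)}{\sqrt{A(r,f)}}\;\sim\;\sup_{f\in K}\frac{L(r,f)}{\sqrt{A(f)}}\;\sim\;\frac{2\sqrt3}{\pi^{3/2}}\Big(\log\frac1{1-r}\Big)^{3/2}.
$$
\end{theorem}

\begin{theorem}\label{thm-coeff}
As $n\to\infty$,
$$
\sup_{f\in K}\frac{n|a_n|}{\sqrt{A(1-\frac1n,f)}}\;\sim\;\sup_{f\in K}\frac{n|a_n|}{\sqrt{A(f)}}\;\sim\;\frac{3}{\pi^{3/2}}\sqrt{\log n}.
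$$
\end{theorem}

The constants come from an elementary fact: the squares of the sides of a convex polygon inscribed in the unit circle add up to at most $9$, with equality for the equilateral triangle. Accordingly, our examples lie in $K_\psi$, where $\psi$ maps $\D$ onto an equilateral triangle. They satisfy $\re(f'/\psi')>0$, so both theorems remain true if $\alpha=0$ is required in the definition of $K$.

\vskip.2cm
\noindent\textbf{Functions of finite area and the associated convex function.} The examples just mentioned depend on $r$ and $n$. However, \eqref{Thomas} also fails for a single function.

\begin{theorem}\label{thm-finite}
If $f\in K$ and $A(f)<\infty$ then $L(r,f)=o(\ell(r)^{3/2})$ and $na_n=o(\sqrt{\log n})$. For every positive sequence $\ve_n\to0$ there exists $f\in K$ with $A(f)<\infty$ and
$$
\limsup_{n\to\infty}\frac{L(1-\frac1n,f)}{\ve_n(\log n)^{3/2}}=\limsup_{n\to\infty}\frac{n|a_n|}{\ve_n\sqrt{\log n}}=\infty.
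$$
\end{theorem}

Next we identify the classes $K_\psi$ in which the answer to Thomas' questions is affirmative.

\begin{theorem}\label{thm-class}
For a convex function $\psi\in S$ the following are equivalent.
\begin{itemize}
\item[(i)] Both estimates in \eqref{Thomas} hold uniformly for $f\in K_\psi$.
\item[(ii)] Every $f\in K_\psi$ with $A(f)<\infty$ satisfies $a_n=O(1/n)$.
\item[(iii)] Either $\psi(\D)$ is a half-plane or $\iint_\D|\psi''/\psi'|^2<\infty$.
\end{itemize}
\end{theorem}

The integral condition in (iii) says that $\psi(\D)$ is bounded by a Weil--Petersson curve; see \cite{TT06}. In particular, (ii) fails for every polygon and for every unbounded convex domain other than a half-plane.

\vskip.2cm
\noindent\textbf{Starlike and spirallike functions.} For $|\la|<\pi/2$, let $S_\la$ be the class of \emph{$\la$-spirallike} functions, that is, of those $f\in S$ with $\re(e^{-i\la}zf'/f)>0$. The case $\la=0$ gives the starlike functions. Alsharari and Sugawa \cite{AS26} recently extended the length estimate of Theorem~\ref{thm-starlike} to $S_\la$, with the coefficient $2\sqrt2\cos\la$ in front of $\sqrt{A(r,f)}\log\frac{1+r}{1-r}$. They showed that the optimal coefficient is at least $4\cos\la/\sqrt\pi$ and left its value as an open problem. We prove that their lower bound is the answer.

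\begin{theorem}\label{thm-spiral}
As $r\to1$,
$$
\sup_{f\in S_\la}\frac{L(r,f)}{\sqrt{A(r,f)}}\;\sim\;\frac{4\cos\la}{\sqrt\pi}\,\log\frac1{1-r}.
$$
\end{theorem}

After the preliminaries in Section~\ref{sect-prel}, the upper bounds in Theorems~\ref{thm-length} and~\ref{thm-coeff} are established in Section~\ref{sect-upper} and the lower bounds in Section~\ref{sect-lower}. Section~\ref{sect-finite} contains the proofs of Theorems~\ref{thm-finite} and~\ref{thm-class}, and Section~\ref{sect-spiral} that of Theorem~\ref{thm-spiral}.

\section{Preliminaries}\label{sect-prel}

The letter $C$ stands for absolute constants and $C_\ve$ for constants depending only on $\ve$. We write $X\lesssim Y$ for $X\leq CY$, and $X\asymp Y$ if $X\lesssim Y\lesssim X$. The norm of $L^p\big((0,2\pi),d\te\big)$ is $\|\cdot\|_p$, the Fourier coefficients of $v$ are $\widehat v(k)=\frac1{2\pi}\int_0^{2\pi}v(\te)e^{-ik\te}d\te$, and $\T=\partial\D$.

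\vskip.2cm
\noindent\textbf{The area function.} For a function $F$ in $\D$ and $y>0$ we put $F_y(\te)=F(e^{-y+i\te})$. From now on $F(z)=zf'(z)$, so that
\begin{equation}\label{LA}
L(e^{-y},f)=\|F_y\|_1,\qquad A(e^{-y},f)=\pi\sum_{k\geq1}k|a_k|^2e^{-2ky}=\int_y^\infty\|F_x\|_2^2\,dx.
\end{equation}
Note that $\|F_y\|_2$ decreases with $y$.

\begin{lemma}\label{lem-doubling}
If $f\in S$, $0<y\leq1$ and $0<\ve<1$ then $A(e^{-\ve y},f)\leq C_\ve A(e^{-y},f)$.
\end{lemma}
\begin{proof}
Let $\rho=e^{-y/2}$ and $|z|<\rho$. Integrating the classical bound $|f''(w)/f'(w)|\leq6/(1-|w|^2)$ (see \cite[\S2.3]{Du83}) along $[\rho z,z]$ we get $|f'(z)|\leq e^6|f'(\rho z)|$. Hence $A(\rho,f)\leq e^{12}\rho^{-2}A(\rho^2,f)$. This is the case $\ve=1/2$, and iteration gives the rest.
\end{proof}

\noindent\textbf{Convex functions and their measures.} By the Herglotz formula, each convex $\psi\in S$ satisfies
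\begin{equation}\label{Herglotz}
\psi'(z)=\exp\Big(-2\int_\T\log(1-\overline\ze z)\,d\mu(\ze)\Big)
\end{equation}
for a probability measure $\mu$. Hence the starlike function $g(z)=e^{i\alpha}z\psi'(z)$ has the form
\begin{equation}\label{form-g}
g(z)=e^{i\alpha}z\exp\Big(\sum_{k\geq1}b_kz^k\Big),\qquad |b_k|\leq\frac2k.
\end{equation}
The function $\arg g(\rho e^{i\te})$ increases with $\te$. As $\rho\to1$ it tends to
\begin{equation}\label{phi}
\vp(\te)=\alpha+\te-2\int_\T\arg(1-\overline\ze e^{i\te})\,d\mu(\ze)
\end{equation}
(with $\arg0=0$). This function is non-decreasing, $\vp(\te+2\pi)=\vp(\te)+2\pi$, and $d\vp=2\pi\,d\mu$; see \cite[Chap.~3]{Po92}. The range of $\psi$ is a half-plane exactly when $\mu$ is a single point mass.

We will use the following theorem of Eenigenburg and Keogh \cite{EK70}. The explicit range of exponents is due to Chuaqui, Efraimidis and Hern\'andez \cite{CEH25}.

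\begin{theoremO}\label{thm-Hp}
If $\psi\in S$ is convex and $\psi(\D)$ is not a half-plane then $\psi'\in H^s$ for some $s>1/2$. In fact, this holds for every $s<2/(2+|\psi''(0)|)$.
\end{theoremO}

For any $g$ of the form \eqref{form-g}, starlike or not, we set $u_y=g_y/|g_y|$. The boundary function $u=u_0$ exists almost everywhere, and $u=e^{i\vp}$ in the starlike case.

\begin{lemma}\label{lem-direction}
For $x,y\geq0$ and $|s|\leq\pi$ we have $\|u_x(\cdot+s)-u_y\|_2^2\lesssim|s|+|x-y|$.
\end{lemma}
\begin{proof}
The arguments of the two unimodular functions differ by
$$
s+\im\sum_{k\geq1}b_k(e^{-kx+iks}-e^{-ky})e^{ik\te}.
$$
With $\sigma=|s|+|x-y|$, the square of the norm of this difference is at most $Cs^2+C\sum_k\min(k^{-2},\sigma^2)\lesssim\sigma$.
\end{proof}

\section{Close-to-convex functions: the upper bounds}\label{sect-upper}

Let $f\in S$, and let $g$ be a function of the form \eqref{form-g} such that $\re(F/g)\geq0$ in $\D$. We set
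$$
\tau_y=\re(\overline{u_y}F_y)\geq0,\qquad T(y)=\int_0^{2\pi}\tau_y\,d\te.
$$
Throughout this section $0<\ve\leq\frac12$, $0<y_0\leq1/e$, and
$$
r=e^{-y_0},\qquad t=\log\frac1{y_0},\qquad A=A(r,f).
$$
Observe that $1\leq t\leq\ell(r)$. We first bound the length and the coefficients in terms of $T$.

\begin{lemma}\label{lem-length}
We have
$$
L(r,f)\leq T(y_0)+\frac2{\pi(1-\ve)}\int_{y_0}^1T(\ve y)\,\frac{dy}y+C_\ve\sqrt{tA}.
$$
\end{lemma}
\begin{proof}
Put $v=u_{y_0}$. Since $\partial_yF_y=i\,\partial_\te F_y$,
\begin{equation}\label{length-1}
L(r,f)\leq T(y_0)+\|\im(\overline vF_{y_0})\|_1\leq T(y_0)+\|F_1\|_1+\int_{y_0}^1\|\re(\overline v\,\partial_\te F_y)\|_1\,dy.
\end{equation}
Here $\|F_1\|_1\lesssim\sqrt A$ by \eqref{LA}.

Fix $y\in[y_0,1]$ and let $h=(1-\ve)y$. Then $F_y=P_h*F_{\ve y}$, where $P_h(s)=\frac1{2\pi}\frac{\sinh h}{\cosh h-\cos s}$ is the Poisson kernel. It satisfies
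$$
\|P_h'\|_1=2\big(P_h(0)-P_h(\pi)\big)=\frac2{\pi\sinh h}\leq\frac2{\pi h},\qquad\int_{-\pi}^\pi|sP_h'(s)|\,ds\leq1.
$$
By the Cauchy--Schwarz inequality, $\int_{-\pi}^\pi|P_h'(s)|(|s|+y)^{1/2}ds\lesssim y^{-1/2}$. Now
$$
\re\big(\overline{v(\te)}\,\partial_\te F_y(\te)\big)=(P_h'*\tau_{\ve y})(\te)+\re\int_{-\pi}^\pi P_h'(s)\,\overline{\big(v(\te)-u_{\ve y}(\te-s)\big)}\,F_{\ve y}(\te-s)\,ds.
$$
As $|y_0-\ve y|\leq y$, Lemma~\ref{lem-direction} gives $\|v-u_{\ve y}(\cdot-s)\|_2\lesssim(|s|+y)^{1/2}$. Since $\tau_{\ve y}\geq0$, we obtain
$$
\|\re(\overline v\,\partial_\te F_y)\|_1\leq\frac{2\,T(\ve y)}{\pi(1-\ve)y}+Cy^{-1/2}\|F_{\ve y}\|_2.
$$
Finally, \eqref{LA} and Lemma~\ref{lem-doubling} show that
$$
\int_{y_0}^1y^{-1/2}\|F_{\ve y}\|_2\,dy\leq\big(t\,\ve^{-1}A(e^{-\ve y_0},f)\big)^{1/2}\leq C_\ve\sqrt{tA}.
$$
Substitution in \eqref{length-1} proves the lemma.
\end{proof}

For the rest of the section $f\in K_\psi$ and $g=e^{i\alpha}z\psi'$. The decomposition in the next proof is that of Clunie and Pommerenke \cite{CP66}.

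\begin{lemma}\label{lem-coeff}
If $n\geq4$ and $r=1-\frac1n$ then $n|a_n|\leq\dfrac{e^{2\ve}}\pi\,T(\ve y_0)+C_\ve\sqrt A$.
\end{lemma}
\begin{proof}
Let $y=\ve y_0$, so that $\ve\leq ny\leq2\ve$. We take the $n$-th Fourier coefficient in the identity $F_y=2u_y\tau_y-u_y^2\overline{F_y}$. The total variation of $u_y^2$ is $4\pi$, so its $m$-th Fourier coefficient has modulus at most $2/m$ for $m\geq1$. Hence
$$
n|a_n|e^{-ny}\leq\frac{T(y)}\pi+2\sum_{k\geq1}\frac{k|a_k|e^{-ky}}{n+k}\leq\frac{T(y)}\pi+\frac2{ny}\Big(\sum_{k\geq1}k|a_k|^2e^{-ky}\Big)^{1/2},
$$
where we used $\sum ke^{-ky}\leq y^{-2}$. The last sum is at most $C_\ve A$ by Lemma~\ref{lem-doubling}.
\end{proof}

The size of $T$ is governed by the quantities
$$
E(N)=\sum_{1\leq k\leq N}k|\hu(k)|^2,\qquad\omega(h)=\|u(\cdot+h)-u\|_2^2.
$$
Since $u=e^{i\vp}$ has total variation at most $2\pi$, we have $|\hu(k)|\leq1/|k|$ for $k\neq0$.

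\begin{lemma}\label{lem-nine}
For every real $N\geq1$,
$$
4\pi^2E(N)=\int_{1/N}^1\frac{\omega(h)}{h^2}\,dh+O(1)\leq9\log N+O(1),
$$
with absolute implied constants.
\end{lemma}
\begin{proof}
By Parseval's identity, $\omega(h)=8\pi\sum_{k\neq0}|\hu(k)|^2\sin^2(kh/2)$. The integral $\int_{1/N}^1h^{-2}\sin^2(kh/2)\,dh$ equals $\pi|k|/4+O(1+k^2/N)$, and it is also at most $N$. Using the first fact for $|k|\leq N$ and the second for $|k|>N$, we get
\begin{equation}\label{two-sided}
\int_{1/N}^1\frac{\omega(h)}{h^2}\,dh=2\pi^2\sum_{|k|\leq N}|k||\hu(k)|^2+O(1).
\end{equation}
The monotonicity of $\vp$ gives
$$
\Big|\sum_k|\hu(k)|^2\sin kh\Big|=\frac1{2\pi}\Big|\int_0^{2\pi}\sin\big(\vp(\te+h)-\vp(\te)\big)d\te\Big|\leq h.
$$
Taking $h=1/N$ and using $|k-N\sin(k/N)|\leq|k|^3/N^2$, we find that $\sum_{|k|\leq N}k|\hu(k)|^2=O(1)$. Thus the sum in \eqref{two-sided} is $2E(N)+O(1)$, which proves the first assertion.

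For the second, we claim that if $x_1,\dots,x_m\geq0$ and $\sum x_j\leq2\pi$ then
$$
\sum_j4\sin^2(x_j/2)\leq9.
$$
After adding terms we may assume that $\sum x_j=2\pi$ and $m\geq3$. If $m\geq4$, the two smallest numbers have sum at most $\pi$. Replacing them by their sum does not decrease the left-hand side, because
$$
\sin^2(a+b)-\sin^2a-\sin^2b=2\sin a\sin b\cos(a+b).
$$
For $m=3$ the left-hand side is $\sum_{i<j}|w_i-w_j|^2=9-|w_1+w_2+w_3|^2$ for suitable $w_j\in\T$. This proves the claim.

Let $0<h\leq1$ and $m=\lfloor2\pi/h\rfloor$. We apply the claim to $x_j=\vp(\te+jh)-\vp(\te+(j-1)h)$ and integrate in $\te$. The result is $m\,\omega(h)\leq18\pi$. Hence $\omega(h)\leq9h+Ch^2$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem-T}
Let $N=\ve/y_0$. For every $y\geq\ve y_0$,
$$
T(y)\leq2\pi\sum_{k\leq N}k|a_k\hu(k)|e^{-ky}+C_\ve\sqrt A\leq2e^\ve\sqrt{\pi AE(N)}+C_\ve\sqrt A.
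$$
\end{lemma}
\begin{proof}
By Lemma~\ref{lem-direction} we may replace $u_y$ by $u$ in the definition of $T$, with the result that
\begin{equation}\label{T-Fourier}
T(y)=2\pi\re\sum_{k\geq1}ka_k\overline{\hu(k)}e^{-ky}+O\big(\sqrt y\,\|F_y\|_2\big).
\end{equation}
By \eqref{LA} and Lemma~\ref{lem-doubling}, $y\|F_y\|_2^2\leq2A(e^{-y/2},f)\leq C_\ve A$. The terms with $k>N$ contribute at most $2\pi$ times
$$
\sum_{k>N}|a_k|e^{-k\ve y_0}\leq\Big(\sum_{k\geq1}k|a_k|^2e^{-k\ve y_0}\Big)^{1/2}\Big(\frac1{N\ve y_0}\Big)^{1/2}\leq C_\ve\sqrt A.
$$
This gives the first inequality. The second follows from the Cauchy--Schwarz inequality and the bound
\begin{equation}\label{low-freq}
\pi\sum_{k\leq N}k|a_k|^2\leq e^{2\ve}A,
\end{equation}
which is a consequence of \eqref{LA}.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm-length} and \ref{thm-coeff}]
Fix $\ve$ and let $y_0$ be so small that $N=\ve/y_0\geq1$. Since $\log N\leq t$, Lemmas~\ref{lem-nine} and~\ref{lem-T} give
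$$
T(y)\leq3e^\ve\sqrt{tA/\pi}+C_\ve\sqrt A,\qquad y\geq\ve y_0.
$$
For $r=1-\frac1n$ we have $t\leq\log n$, so Lemma~\ref{lem-coeff} yields
\begin{equation}\label{upper-coeff}
n|a_n|\leq\Big(\frac{3e^{3\ve}}{\pi^{3/2}}\sqrt{\log n}+C_\ve\Big)\sqrt A.
\end{equation}

For the length we use the first inequality of Lemma~\ref{lem-T}. If $k\leq N$ then $\int_{y_0}^1e^{-k\ve y}\,dy/y\leq\log(N/k)+C_\ve$. Also, by Lemma~\ref{lem-nine},
$$
\sum_{k\leq N}k|\hu(k)|^2\log^2\frac Nk=\int_1^N2E(x)\log\frac Nx\,\frac{dx}x\leq\frac{3t^3}{4\pi^2}+Ct^2.
$$
The Cauchy--Schwarz inequality and \eqref{low-freq} now give
$$
\int_{y_0}^1T(\ve y)\,\frac{dy}y\leq e^\ve\sqrt{3A/\pi}\;t^{3/2}+C_\ve t\sqrt A.
$$
By Lemma~\ref{lem-length},
\begin{equation}\label{upper-length}
L(r,f)\leq\Big(\frac{e^\ve}{1-\ve}\,\frac{2\sqrt3}{\pi^{3/2}}\,\ell(r)^{3/2}+C_\ve\ell(r)\Big)\sqrt A.
\end{equation}
Both \eqref{upper-coeff} and \eqref{upper-length} are uniform in $f\in K$, and $\ve$ is arbitrary.
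\end{proof}

\section{Close-to-convex functions: the lower bounds}\label{sect-lower}

Since $A(r,f)\leq A(f)$, it remains to bound from below the suprema that involve $A(f)$. In this section
$$
G(z)=\psi'(z)=(1-z^3)^{-2/3},\qquad g(z)=zG(z),\qquad d(z)=|1-z^3|,
$$
and $Z$ is the set of cube roots of unity. Thus $d(z)\asymp\dist(z,Z)$ in $\overline\D$. The function $u=g/|g|$ is constant on each component of $\T\setminus Z$, and it equals $e^{i\pi/3}$ for $0<\te<2\pi/3$.

Let $m$ be a probability measure with compact support in $(0,1]$. We define $f_*$, with $f_*(0)=0$, and $p_*$ by
$$
f_*'(z)=\int\frac{dm(y)}{1-e^{-y}z^3},\qquad p_*=\frac{f_*'}G.
$$
The numbers $\arg(1-z^3)$ and $\arg(1-e^{-y}z^3)$ lie in $(-\frac\pi2,\frac\pi2)$ and have the same sign. Therefore each function $(1-z^3)^{2/3}/(1-e^{-y}z^3)$ has positive real part in $\D$, and so does $p_*$. Moreover, $p_*$ is continuous in $\overline\D$, $p_*(0)=1$ and $|p_*|\leq2d^{-1/3}$. Hence
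$$
p_*(z)=\int_\T H(\ze,z)\,d\nu_*(\ze),\qquad H(\ze,z)=\frac{\ze+z}{\ze-z},\qquad d\nu_*=\re p_*\,\frac{d\te}{2\pi}.
$$
On $\T\setminus Z$ let $\tau=|g|\re p_*=\re(\overline u\,zf_*')$. As a function of $\te$, it is even and has period $2\pi/3$. If $\de$ is small, $0<\te\leq\de$ and $y\leq\de\te$, then
$$
\frac{e^{i\te}}{1-e^{-y+3i\te}}=\frac i{3\te}\big(1+O(\de)\big).
$$
The other values of $y$ make a non-negative contribution to $\tau$. Consequently,
\begin{equation}\label{tau-lower}
\tau(\te)\geq(1-C\de)\,\frac{m\big((0,\de\te]\big)}{2\sqrt3\,\te},\qquad0<\te\leq\de.
\end{equation}

We will concentrate $\nu_*$ on very short arcs. This makes the length or a chosen coefficient large, while the area hardly changes. Let $t$ be large and put
$$
\de=t^{-2},\qquad h=e^{-2t}.
$$
Let $I_j$ be finitely many closed arcs of $\T$ with disjoint interiors, and let $d_j$ be the angular distance from $I_j$ to $Z$. We assume that
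$$
2h\leq|I_j|\leq\de d_j,
$$
and that either all $|I_j|$ are equal or $|I_j|=\de d_j$ for all $j$. Choose arcs $J_j\subset I_j$ of length $h$ and points $\ze_j\in J_j$. Let $\nu$ be the probability measure obtained from $\nu_*$ by replacing its restriction to each $I_j$ with the uniform measure of the same mass on $J_j$. We define $f$ by
\begin{equation}\label{def-f}
f(0)=0,\qquad f'=Gp,\qquad p(z)=\int_\T H(\ze,z)\,d\nu(\ze).
\end{equation}
Since $\re p>0$ and $p(0)=1$, the function $f$ is univalent (see \cite[\S2.6]{Du83}) and belongs to $K_\psi$.

\begin{lemma}\label{lem-transport}
We have $\iint_\D|f'-f_*'|^2\lesssim1$. In particular, $\sqrt{A(f)}\leq\sqrt{A(f_*)}+C$.
\end{lemma}
\begin{proof}
Write $f'-f_*'=\sum e_j$, where $e_j(z)=G(z)\int_{I_j}H(\ze,z)\,d(\nu-\nu_*)(\ze)$. The density of $\nu_*$ on $I_j$ is at most $Cd_j^{-1/3}$. Let $B_j=\{z\in\D:|z-\ze_j|\leq2|I_j|\}$.

If $z\in\D\setminus B_j$ then $|z-\ze|\asymp|z-\ze_j|$ for $\ze\in I_j$. Since $\nu(I_j)=\nu_*(I_j)$,
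$$
|e_j(z)|\lesssim d(z)^{-2/3}d_j^{-1/3}\frac{|I_j|^2}{|z-\ze_j|^2}\lesssim\de^{1/3}d(z)^{-2/3}\int_{I_j}\frac{|d\ze|}{|z-\ze|^{4/3}}.
$$
With $D(z)=\dist(z,\bigcup I_j)$, it follows that
$$
\Big(\sum_{j:\,z\notin B_j}|e_j(z)|\Big)^2\lesssim\de^{2/3}d(z)^{-4/3}D(z)^{-2/3}.
$$
As $D(z)\geq1-|z|$, the integral of $d^{-4/3}D^{-2/3}$ over each set $\{2^{-k}<d\leq2^{1-k}\}$ is $O(1)$. Its integral over $\{d\leq h\}$ is also $O(1)$, because $d_j\geq2h/\de$ and hence $D\gtrsim h$ there. So the integral over $\D$ of the left-hand side is at most $C\de^{2/3}\log(1/h)\lesssim1$.

If $z\in B_j$ then $d(z)\asymp d_j$. Hence the arcs $I_j$ for which $B_j$ contains a given point $z$ have comparable lengths, and they lie within a bounded multiple of that length from $z$. Their number is therefore $O(1)$. Since $H(\ze,z)=1+2z/(\ze-z)$, we have
$$
|e_j(z)|\lesssim\frac{|I_j|}{d_j}\big(R_{I_j}(z)+R_{J_j}(z)\big)\quad(z\in B_j),\qquad\text{where}\quad R_J(z)=\frac1{|J|}\int_J\frac{|d\ze|}{|z-\ze|}.
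$$
The integral of $|z-\ze|^{-1}|z-\ze'|^{-1}$ over $\D$ is at most $C\log(4/|\ze-\ze'|)$. Thus $\iint_\D R_J^2\lesssim t$ for every arc with $|J|\geq h$. We conclude that
$$
\iint_\D\Big(\sum_{j:\,z\in B_j}|e_j|\Big)^2\lesssim t\sum_j\frac{|I_j|^2}{d_j^2}\leq t\de\sum_j\frac{|I_j|}{d_j}\lesssim t\de\log\frac1h\lesssim1.\qedhere
$$
\end{proof}

For the coefficients we place the masses so that their contributions have the same argument. Such a phase-aligned discretization of a Herglotz measure has been used by Allu \cite{Al26} for logarithmic coefficients.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm-coeff}]
Let $t=\log n$ and let $m$ be the unit mass at $1/n$. Then
$$
A(f_*)=\pi\sum_{k\geq0}\frac{e^{-2k/n}}{3k+1}=\frac{\pi t}3+O(1).
$$
Let the $I_j$ be those arcs between consecutive $n$-th roots of unity whose angular distance from $Z$ is at least $2\pi/(n\de)$. Since $u$ is constant on $I_j$, there is a point $\ze_j\in I_j$ at which $\ze_j^n$ equals this constant. Let $J_j\subset I_j$ be an arc of length $h=n^{-2}$ containing $\ze_j$, and define $f$ by \eqref{def-f}.

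Write $g(z)=\sum\beta_kz^k$ and $s_n(z)=\sum_{k\leq n}\beta_kz^k$. From $zf'=gp$ we get
\begin{equation}\label{coeff-formula}
na_n=2\int_\T\overline\ze^{\,n}s_n(\ze)\,d\nu(\ze)-\beta_n.
\end{equation}
The Taylor coefficients of $(1-w)^{-2/3}$ are positive, decreasing and $O(k^{-1/3})$. Summation by parts shows that, on $\T\setminus Z$,
$$
|g-s_n|\lesssim n^{-1/3}d^{-1},\qquad|s_n|\lesssim\min(n^{2/3},d^{-2/3}).
$$
The complement of $\bigcup I_j$ lies within distance $Ct^2/n$ of $Z$, and there $\nu=\nu_*$ has density at most $Cd^{-1/3}$. Its contribution to \eqref{coeff-formula} is therefore $O(\log t)$.

On $J_j$ we have $s_n=g\,(1+O(\de^{1/3}))$ and $\overline\ze^{\,n}g=|g|\,(1+O(1/n))$. Also, $|g|$ varies on $I_j$ only by a factor $1+O(\de)$. Hence the contribution of $I_j$ to \eqref{coeff-formula} is
$$
\big(1+O(\de^{1/3})\big)\frac1\pi\int_{I_j}\tau\,d\te.
$$
The arcs $I_j$ cover the arc $4\pi/(n\de)\leq\te\leq\de$ and its five other images under conjugation and rotation by multiples of $2\pi/3$. On this arc $m((0,\de\te])=1$. By \eqref{tau-lower},
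$$
n|a_n|\geq\big(1+o(1)\big)\frac1\pi\cdot\frac{6t}{2\sqrt3}=\Big(\frac{\sqrt3}\pi+o(1)\Big)t.
$$
Lemma~\ref{lem-transport} gives $\sqrt{A(f)}\leq\sqrt{\pi t/3}+C$. Therefore $n|a_n|/\sqrt{A(f)}\geq(3\pi^{-3/2}+o(1))\sqrt t$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm-length}]
Let $t=\ell(r)$, so that $1-r=e^{-t}$, and let $dm=dy/(ty)$ on $[e^{-t},1]$. Then $f_*'=\sum_{k\geq0}X_kz^{3k}$ with $X_k=\int e^{-ky}dm(y)$. We have $X_k\leq(t+1-\log k)/t$ for $1\leq k\leq e^t$, and $X_k\leq e^t/(tk)$ for $k>e^t$. Hence
\begin{equation}\label{area-length}
A(f_*)=\pi\sum_{k\geq0}\frac{X_k^2}{3k+1}\leq\frac{\pi t}9+O(1).
\end{equation}
Put $\te_i=\de^{-1}e^{-t}(1+\de)^i$ for $i\geq0$. Let the $I_j$ be the arcs $\te_i\leq\te\leq\te_{i+1}$ with $\te_{i+1}\leq\de$, together with their images under conjugation and rotation by multiples of $2\pi/3$. There are $O(t/\de)$ of them, and $|I_j|=\de d_j\geq e^{-t}$. Let $\ze_j$ be the midpoint of $I_j$, let $J_j$ be centered at $\ze_j$, and define $f$ by \eqref{def-f}.

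Let $z=re^{i\te}$, with $e^{i\te}$ in the middle half $I_j'$ of $I_j$. The part of the integral defining $p(z)$ that comes from $I_j$ is $\nu_*(I_j)H(\ze_j,z)(1+O(e^{-t}))$. If $i\neq j$, $\ze\in I_i$ and $\ze'\in J_i$, then $|z-\ze'|\gtrsim|I_i|$ and so $|z-\ze'|\gtrsim|z-\ze|$. The remaining part of the integral is therefore at most
$$
C\int_{\T\setminus I_j}\frac{d(\ze)^{-1/3}}{|z-\ze|}\,|d\ze|\lesssim d_j^{-1/3}\log\frac1\de
$$
in modulus. Here the points with $|z-\ze|\leq d_j/2$ produce the logarithm, while the others satisfy $|z-\ze|\gtrsim d_j+d(\ze)$ and contribute $O(d_j^{-1/3})$.

Next, $|g(z)|=(1+O(\de))|g(\ze)|$ for $\ze\in I_j$, and
$$
\int_{I_j'}|H(\ze_j,re^{i\te})|\,d\te\geq(4-C\de)\int_0^{|I_j|/4}\frac{ds}{s+e^{-t}}=(4-C\de)\log\Big(1+\frac{e^t|I_j|}4\Big).
$$
Combining these estimates, we obtain
$$
\int_{I_j'}|F(re^{i\te})|\,d\te\geq(1-C\de)\,\frac2\pi\log\Big(1+\frac{e^t|I_j|}4\Big)\int_{I_j}\tau\,d\te-C\de\log t.
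$$
On the arcs contained in $0<\te\leq\de$ we use the variable $x=\log(\de\te e^t)$. It ranges from $0$ to $t-O(\log t)$. We have $m((0,\de\te])=x/t$ and $\log(1+e^t|I_j|/4)\geq x-3$. Summing over $j$ and using \eqref{tau-lower},
$$
L(r,f)\geq(1-C\de)\,\frac2\pi\cdot\frac6{2\sqrt3}\int_3^{t-C\log t}\frac{x(x-3)}t\,dx-Ct\log t=\Big(\frac2{\sqrt3\,\pi}+o(1)\Big)t^2.
$$
By \eqref{area-length} and Lemma~\ref{lem-transport}, $\sqrt{A(f)}\leq\frac13\sqrt{\pi t}+C$. Therefore $L(r,f)/\sqrt{A(f)}\geq(2\sqrt3\,\pi^{-3/2}+o(1))\,t^{3/2}$.
\end{proof}

\section{Functions of finite area and the associated convex function}\label{sect-finite}

For a convex $\psi\in S$, let $\Gamma_\psi$ be the set of holomorphic functions $f$ in $\D$ with $f(0)=0$, $A(f)<\infty$ and $\re(f'/\psi')\geq0$. It is a closed convex cone in the Dirichlet space, with norm $\sqrt{A(f)}$. If $f\in\Gamma_\psi$ is not zero then $f'/\psi'$ either is constant or has positive real part. In both cases $f/f'(0)\in K_\psi$. The Banach--Steinhaus argument applies to this cone.

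\begin{lemma}\label{lem-Baire}
If a sequence of continuous seminorms $q_n$ on the Dirichlet space is not uniformly bounded on $\{f\in\Gamma_\psi:A(f)\leq1\}$, then $\sup_nq_n(f)=\infty$ for all $f$ in a dense $G_\de$ subset of $\Gamma_\psi$.
\end{lemma}
\begin{proof}
Suppose that the closed set $\{f\in\Gamma_\psi:\sup_nq_n(f)\leq M\}$ contains the closed ball of $\Gamma_\psi$ with center $f_0$ and radius $\eta>0$. Then $\eta q_n(f)\leq q_n(f_0+\eta f)+q_n(f_0)\leq2M$ for all $f\in\Gamma_\psi$ with $A(f)\leq1$, contrary to the hypothesis. So these sets are nowhere dense, and Baire's theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-finite}]
Let $f\in K$ have finite area, and use the notation of Section~\ref{sect-upper} with $\ve=1/2$. Splitting the sum in Lemma~\ref{lem-T} at a fixed index $k_0$ and using Lemma~\ref{lem-nine}, we get
$$
\limsup_{y_0\to0}\;t^{-1/2}\sup_{y\geq y_0/2}T(y)\lesssim\Big(\sum_{k>k_0}k|a_k|^2\Big)^{1/2}.
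$$
Since $k_0$ is arbitrary, the left-hand side is zero. The first assertion now follows from Lemmas~\ref{lem-length} and~\ref{lem-coeff}.

For the second, let $\psi'=(1-z^3)^{-2/3}$. By Section~\ref{sect-lower}, each of the two sequences of seminorms
$$
\frac{L(1-\frac1n,f)}{\ve_n(\log n)^{3/2}},\qquad\frac{n|a_n|}{\ve_n\sqrt{\log n}}\qquad(n\geq2)
$$
satisfies the hypothesis of Lemma~\ref{lem-Baire}. We choose $f$ in the intersection of the two dense $G_\de$ sets and divide it by $f'(0)$.
\end{proof}

Two more lemmas are needed for Theorem~\ref{thm-class}. From here on $\psi$ is an arbitrary convex function in $S$, $G=\psi'$ and $g=zG$. The objects $\mu,\vp,u,E,\omega$ refer to this $g$. The letters $c,c'$ denote positive constants that may depend on $\psi$.

\begin{lemma}\label{lem-boundary}
Assume {\rm(ii)} of Theorem~\ref{thm-class}. If $p$ is holomorphic in $\D$, $\re p>0$, and $\log\re p$ is integrable on $\T$, then
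\begin{equation}\label{boundary}
\int_\T|G|\re p\;d\te\leq c\Big(\iint_\D|Gp|^2\Big)^{1/2}.
\end{equation}
\end{lemma}
\begin{proof}
By (ii) and Lemma~\ref{lem-Baire}, there is $c$ such that $n|a_n|\leq c\sqrt{A(f)}$ for all $n$ and all $f\in\Gamma_\psi$. Define $f$ by $f(0)=0$ and $f'=Gp$. We may assume that $A(f)<\infty$.

Let $M>0$ and let $Y$ be the outer function with modulus $\min(|G|\re p,M)$ on $\T$. The function $G$ is outer, since $\log G\in H^2$. Thus $Y/G$ is outer, with modulus at most $\re p$ on $\T$. By Jensen's inequality, $|Y/G|$ is bounded in $\D$ by the Poisson integral of the boundary values of $\re p$, and hence by $\re p$.

Let $Q$ be a trigonometric polynomial with $|Q|\leq1$ on $\T$. For large $n$, the function $z^nQ$ is a polynomial bounded by $1$ in $\D$. So $f_n(0)=0$ and $f_n'=Gp+z^nQY$ define a function $f_n\in\Gamma_\psi$. By dominated convergence, $A(f_n)\to A(f)$. The coefficient of $z^n$ in $f_n'-f'$ is $\frac1{2\pi}\int_\T QY\,d\te$. Letting $n\to\infty$ we get $|\int_\T QY\,d\te|\leq4\pi c\sqrt{A(f)}$. It remains to take the supremum over $Q$ and let $M\to\infty$.
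\end{proof}

The next lemma is a variant of the result of Clunie and Sheil-Small \cite{CS84} that the analytic part of a convex harmonic mapping is close-to-convex.

\begin{lemma}\label{lem-positive}
The function $\Phi(z)=\sum_{k\geq1}k\hu(k)z^k$ satisfies $\re(\Phi/g)\geq0$ in $\D$.
\end{lemma}
\begin{proof}
Suppose first that $g$ is holomorphic and starlike in a disk larger than $\D$. Let $U$ be the harmonic extension of $u$. On $\T$ we have $2\Phi=\partial_rU-i\,\partial_\te U$, and so
$$
2\re(\overline u\,\Phi)=\tfrac12\,\partial_r|U|^2+\vp'\geq0,
$$
because $|U|\leq1$ in $\D$ and $|U|=1$ on $\T$. The minimum principle gives the assertion. In general we apply this to $g(e^{-y}z)$ and let $y\to0$. This is legitimate since $k|\widehat{u_y}(k)|\leq1$ and $\widehat{u_y}(k)\to\hu(k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-class}]
With $b_k$ as in \eqref{form-g}, we have $\iint_\D|\psi''/\psi'|^2=\pi\sum k|b_k|^2$ and
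$$
\|\vp(\cdot+h)-\vp\|_2^2=2\pi h^2+4\pi\sum_{k\geq1}|b_k|^2\sin^2(kh/2).
$$
Hence the integral in (iii) is finite if and only if
\begin{equation}\label{WP}
\int_0^1\|\vp(\cdot+h)-\vp\|_2^2\,\frac{dh}{h^2}<\infty.
\end{equation}

Assume (iii). If $\psi(\D)$ is a half-plane then $u$ is constant almost everywhere and $E=0$. Otherwise \eqref{WP} holds. Since $\omega(h)\leq\|\vp(\cdot+h)-\vp\|_2^2$, Lemma~\ref{lem-nine} shows that $E$ is bounded. Multiplying $g$ by $e^{i\alpha}$ does not change $E$. Therefore (i) follows from Lemmas~\ref{lem-length}, \ref{lem-coeff} and~\ref{lem-T} with $\ve=1/2$.

Clearly (i) implies (ii). Assume now that (ii) holds and that $\psi(\D)$ is not a half-plane. We distinguish two cases, according to the largest point mass of $\mu$.

\vskip.1cm
\noindent\underline{Case 1: all point masses of $\mu$ are less than $1/2$}. Let $\rho=e^{-y}\in[\frac12,1)$ and put
$$
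p(z)=\frac{\Phi(\rho z)}{g(\rho z)},\qquad E_y=\sum_{k\geq1}k|\hu(k)|^2e^{-ky}.
$$
By \eqref{Herglotz} we have $|G(\ze)|\geq\frac14|g(\rho\ze)|$ on $\T$. Also $\|\Phi_y\|_2^2\lesssim1/y$. Using Lemma~\ref{lem-positive} and arguing as for \eqref{T-Fourier}, we get
\begin{equation}\label{case1-lower}
\int_\T|G|\re p\;d\te\geq\frac14\int_0^{2\pi}\re(\overline{u_y}\,\Phi_y)\,d\te\geq E_y-C.
\end{equation}

To estimate the area, write $G(z)p(z)=\Psi(z)G(z)/G(\rho z)$, where $\Psi(z)=\Phi(\rho z)/(\rho z)$. Then $|\Psi|\leq1/(1-\rho)$ and $\iint_\D|\Psi|^2\lesssim E_y$. By compactness, there are $a\in(0,\frac12)$ and $\sigma>0$ such that $\mu\{\ze:|\ze-z|<\sigma\}\leq a$ for all $z\in\overline\D$. Let $X(\ze,z)=(1-\rho)/|\ze-z|$. We use $X\leq1/\sigma$ where $|\ze-z|\geq\sigma$, and Jensen's inequality on the remaining set. This gives
$$
\Big|\frac{G(z)}{G(\rho z)}\Big|^2\leq\exp\Big(4\int_\T\log(1+X)\,d\mu(\ze)\Big)\leq c\int_\T(1+X)^{4a}\,d\mu(\ze).
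$$
For each $\ze\in\T$, since $4a<2$,
$$
\iint_\D|\Psi|^2(1+X)^{4a}\leq CE_y+\frac C{(1-\rho)^2}\iint_{|z-\ze|<1-\rho}X^{4a}\leq c\,(E_y+1).
$$
Hence $\iint_\D|Gp|^2\leq c\,(E_y+1)$.

If the right-hand side of \eqref{case1-lower} is positive then $\re p$ is not identically zero, so it is positive on $\overline\D$. Then \eqref{boundary} gives $E_y-C\leq c\sqrt{E_y+1}$. Thus $E_y$ stays bounded as $y\to0$. By Lemma~\ref{lem-nine}, $\int_0^1\omega(h)h^{-2}dh<\infty$. For small $h$ all increments $\vp(\te+h)-\vp(\te)$ lie in $[0,\pi]$, so that $\|\vp(\cdot+h)-\vp\|_2^2\leq\frac{\pi^2}4\omega(h)$. This proves \eqref{WP}, and with it (iii).

\vskip.1cm
\noindent\underline{Case 2: $\mu$ has a point mass $a\in[\frac12,1)$}. We show that this is impossible. After a rotation, the mass is located at $1$. Put
$$
V(z)=(1-z)G(z),\qquad W(z)=(1-z)^2G(z)=\exp\Big(2\int_{\T\setminus\{1\}}\log\frac{1-z}{1-\overline\ze z}\,d\mu(\ze)\Big).
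$$
By \eqref{Herglotz}, $|\arg V|<(2a-1)\frac\pi2+(1-a)\pi=\frac\pi2$. For small $\eta>0$ let
$$
p=\Big(V+\frac\eta{1-z}\Big)^{-1},\qquad\text{so that}\qquad Gp=\frac1{1-z}\cdot\frac W{W+\eta}.
$$
Then $\re p\geq\frac\eta2|p|^2>0$. Since $\log|p|$ is integrable on $\T$, Lemma~\ref{lem-boundary} applies to $p$.

For $\ze\neq1$, the function $(1-z)/(1-\overline\ze z)$ maps $\D$ onto a half-plane that contains $1$ and has $0$ on its boundary. The supremum of the modulus of its argument is thus less than $\pi$. It follows that $\sup_\D|\arg W|<2\pi(1-a)\leq\pi$, and therefore
\begin{equation}\label{W}
|W+\eta|\geq c'(|W|+\eta).
\end{equation}
In particular,
$$
|Gp|^2\leq c\min\big(|1-z|^{-2},\,|G|/\eta\big).
$$
By Theorem~\ref{thm-Hp}, $G\in H^s$ for some $s\in(\frac12,1)$. Since $|G(z)|\leq(1-|z|)^{-2}$, we have $\iint_\D|G|^q<\infty$ for $1<q<s+\frac12$. By H\"older's inequality there is $b>0$ such that the integral of $|G|$ over $\D\cap\{|1-z|<\eta^b\}$ is at most $c\eta$. Using the bound $|G|/\eta$ on this set and $|1-z|^{-2}$ elsewhere, we obtain
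\begin{equation}\label{case2-upper}
\iint_\D|Gp|^2\leq c\log\frac1\eta.
\end{equation}

On the other hand, $|W|\geq(|1-z|/2)^{2-2a}\geq|1-z|/2$. By \eqref{W}, for almost all $z=e^{i\te}$ with $\sqrt\eta\leq|\te|\leq\pi$,
$$
zGp=\frac z{1-z}+O\Big(\frac\eta{\te^2}\Big)=\frac i\te+O(1),
$$
with constants depending on $\psi$. For these $z$,
$$
|G|\re p=\re(\overline u\,zGp)=\frac{\sin\vp(\te)}\te+O(1).
$$
By \eqref{phi} and dominated convergence, $\vp(0\pm)=\gamma\pm\pi a$, where
$$
\gamma=-2\int_{\T\setminus\{1\}}\arg(1-\overline\ze)\,d\mu(\ze),\qquad|\gamma|<\pi(1-a)\leq\frac\pi2.
$$
Hence $\sin\vp(0+)-\sin\vp(0-)=2\cos\gamma\sin\pi a>0$. As $\re p\geq0$ on the rest of $\T$,
$$
\int_\T|G|\re p\;d\te\geq\big(\cos\gamma\sin\pi a+o(1)\big)\log\frac1\eta,\qquad\eta\to0.
$$
Together with \eqref{case2-upper}, this contradicts \eqref{boundary}.
\end{proof}

\section{Starlike and spirallike functions}\label{sect-spiral}

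The lower bound in Theorem~\ref{thm-spiral} comes from the following result. It is due to Crane and Markose \cite{CM05} for $\la=0$ and to Alsharari and Sugawa \cite[Theorem~1.2]{AS26} in general.

\begin{theoremO}\label{thm-CM}
For every $\ve\in(0,4)$ there exists $f\in S_\la$ such that
$$
\liminf_{r\to1}\frac{L(r,f)}{M(r,f)\,\ell(r)}\geq(4-\ve)\cos\la.
$$
\end{theoremO}

\begin{proof}[Proof of Theorem~\ref{thm-spiral}]
Since $A(r,f)\leq\pi M(r,f)^2$, Theorem~\ref{thm-CM} gives the lower bound.

For the upper bound, let $f\in S_\la$ and $q=e^{-i\la}zf'/f$. By Carath\'eodory's inequality applied to $q$, the $k$-th coefficient of $\log(f/z)$ has modulus at most $2\cos\la/k$. Thus $g=e^{i\la}f$ is of the form \eqref{form-g}. As $\re(F/g)=\re q>0$, Lemma~\ref{lem-length} applies, with $\tau_y=|f_y|\re q_y$. We have
$$
\int_0^{2\pi}\re q_y\,d\te=2\pi\cos\la
$$
and
$$
\int_0^{2\pi}|f_y|^2\re q_y\,d\te=\re\Big(e^{-i\la}\int_0^{2\pi}\overline{f_y}F_y\,d\te\Big)=2A(e^{-y},f)\cos\la.
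$$
By the Cauchy--Schwarz inequality, $T(y)\leq2\cos\la\sqrt{\pi A(e^{-y},f)}$. In the notation of Section~\ref{sect-upper}, this is at most $2\cos\la\sqrt{\pi A}$ for $y\geq y_0$. By Lemma~\ref{lem-doubling}, it is at most $C_\ve\sqrt A$ for $\ve y_0\leq y\leq y_0$. Lemma~\ref{lem-length} now gives
$$
L(r,f)\leq\Big(\frac{4\cos\la}{(1-\ve)\sqrt\pi}\,\ell(r)+C_\ve\sqrt{\ell(r)}\Big)\sqrt{A(r,f)},
$$
uniformly for $f\in S_\la$. We let $r\to1$ and then $\ve\to0$.
\end{proof}

\end{document}
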